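\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{How algebras do not grow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenfeld proved that above every subexponential function lies an increasing, submultiplicative function which is not equivalent to the growth function of a finitely generated algebra. We give a short, self-contained proof, consisting of one explicit formula and one dimension count.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth functions}
Let $R$ be a finitely generated associative algebra over a field $F$. A finite dimensional generating subspace $V$ containing $1$ determines a \textit{growth function}\footnote{If $R$ has no unit, adjoin one. This adds $1$ to the growth function. When $R$ is infinite dimensional the equivalence class is unchanged, since $\gamma(n)+1\leq\gamma(2n)$; otherwise both functions are bounded.}
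$$\gamma(n)=\dim_F V^n,\qquad n\in\mathbb{N}=\{1,2,\dots\}.$$
We write $g\preceq f$ if there is $C\in\mathbb{N}$ with $g(n)\leq f(Cn)$ for all $n$, and call $f$ and $g$ \textit{equivalent} if $g\preceq f\preceq g$. Different choices of $V$ give equivalent functions. We call $g$ \textit{subexponential} if $g(n)^{1/n}\rightarrow 1$.

When $R$ is infinite dimensional, $\gamma$ is \textit{increasing}, $\gamma(n)<\gamma(n+1)$, and \textit{submultiplicative}, $\gamma(n+m)\leq\gamma(n)\gamma(m)$. One would like to know how close these two properties come to describing growth functions up to equivalence.

\subsection{Earlier results}
Bergman's gap theorem (see \cite[Theorem~2.5]{KrauseLenagan}) excludes growth strictly between linear and quadratic. On the positive side, Smoktunowicz and Bartholdi \cite{SmoktunowiczBartholdi} realized all increasing, submultiplicative functions up to a polynomial factor, and Bell and Zelmanov \cite{BellZelmanov} characterized growth functions, up to equivalence, through their discrete derivatives. Greenfeld then showed that the two properties do not suffice, however fast a subexponential lower bound one imposes.

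\begin{thm}[Greenfeld \cite{How,Gaps}]\label{main}
For every subexponential $g:\mathbb{N}\rightarrow\mathbb{N}$ there is an increasing, submultiplicative $f:\mathbb{N}\rightarrow\mathbb{N}$ with $f\succeq g$ which is equivalent to no growth function of a finitely generated algebra. Moreover, $f(n)-f(n-1)\geq n+1$ for all $n\geq 2$.
\end{thm}

The last assertion, pointed out in \cite{Gaps}, shows that the phenomenon is independent of Bergman's gap. The choice of equivalence relation matters: if constant factors in front of the functions are also allowed, then every increasing, submultiplicative $f\succeq n^2$ is realizable \cite[Theorem~1.2]{LieJordan}.

\subsection{The aim of this note}
We give a simpler proof of Theorem \ref{main}. We keep the plan of \cite{How,Gaps}: the function alternates between long stretches with polynomial increments and stretches of exponential growth at ever smaller rates, and an algebra cannot follow it from one kind of stretch into the next. Both halves of that plan are carried out differently.

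In \cite{How}, the function is defined recursively, and submultiplicativity is checked by a long case analysis which keeps track of rounding errors. Here we take
$$f(x)=x^2+2^{h(x)},\qquad h(x)=\max_{k\geq 1}\,\min\left\{\left\lceil \frac{x}{k!}\right\rceil,\,c_k\right\}$$
for a rapidly increasing sequence $c_k$. No cases arise, thanks to the standard fact that a maximum of subadditive functions is subadditive.

The obstruction in \cite{How,Gaps} comes from the derivative inequality of \cite[Proposition~2.1]{BellZelmanov}, which is proved by passing to a monomial algebra. We use instead Lemma \ref{cover}, an inequality in the same spirit which is proved directly in $R$ and involves no derivatives. Its proof is a linear version of the familiar iteration of a covering in additive combinatorics, as in Ruzsa \cite{Ruzsa}. None of the results cited above is used in what follows.

\section{A preliminary inequality}

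An algebra which gains few dimensions between $a$ and $2a$ cannot grow quickly afterwards.

\begin{lem}\label{cover}
Let $\gamma$ be a growth function of a finitely generated algebra. Then for all $a,j\in\mathbb{N}$:
$$\gamma(ja)\leq\gamma(a)\bigl(1+\gamma(2a)-\gamma(a)\bigr)^{j-1}.$$
\end{lem}

\begin{proof}
Write $V^{2a}=V^a\oplus W$ and put $U=F\cdot 1+W$, so $\dim U\leq 1+\gamma(2a)-\gamma(a)$. Since $1\in V^a$, we have $V^{2a}\subseteq UV^a$. Hence $V^{ja}\subseteq U^{j-1}V^a$ for all $j$, by induction:
$$V^{(j+1)a}=V^{ja}V^a\subseteq U^{j-1}V^{2a}\subseteq U^jV^a.$$
Taking dimensions gives $\gamma(ja)\leq(\dim U)^{j-1}\gamma(a)$.
\end{proof}

\section{A submultiplicative function with long plateaus}\label{construction}

Let $c_1,c_2,\dots$ be positive integers such that
\begin{equation}\label{A}
c_k\geq 2c_{k-1}\quad\text{for all }k\geq 2.
\end{equation}
For $x\in\mathbb{N}$ define:
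$$h_k(x)=\min\{\lceil x/k!\rceil,\,c_k\},\qquad h(x)=\max_{k\geq 1}h_k(x),\qquad f(x)=x^2+2^{h(x)}.$$
The maximum exists because $h_k(x)\in\{1,\dots,x\}$ for every $k$.

\begin{prop}\label{submul}
The function $f$ is submultiplicative, and $f(x)-f(x-1)\geq x+1$ for all $x\geq 2$. In particular, $f$ is increasing.
\end{prop}

\begin{proof}
Each $h_k$ is non-decreasing, hence so is $h$. Thus $f(x)-f(x-1)\geq 2x-1\geq x+1$ for $x\geq 2$.

Each $h_k$ is subadditive, since $\lceil u+v\rceil\leq\lceil u\rceil+\lceil v\rceil$ and $\min\{u+v,c\}\leq\min\{u,c\}+\min\{v,c\}$ for $u,v,c\geq 0$. So $h_k(x+y)\leq h(x)+h(y)$ for every $k$, that is, $h(x+y)\leq h(x)+h(y)$. As $h\geq 1$, we get:
$$f(x)f(y)\geq 2x^2+2y^2+2^{h(x)+h(y)}\geq(x+y)^2+2^{h(x+y)}=f(x+y).\qedhere$$
\end{proof}

For each $k$, the function $h$ is constant on an interval $[n,kn]$ and doubles soon afterwards.

\begin{lem}\label{plateau}
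Let $n=k!\,c_k$. Then $h(n)=h(kn)=c_k$ and $h((2k+2)n)\geq 2c_k$.
\end{lem}

\begin{proof}
For $i\leq k$ we have $h_i(kn)\leq c_i\leq c_k$, and for $i>k$ we have $h_i(kn)\leq\lceil kn/(k+1)!\rceil\leq c_k$. Therefore $c_k=h_k(n)\leq h(n)\leq h(kn)\leq c_k$. Finally, $h_{k+1}((2k+2)n)=\min\{2c_k,c_{k+1}\}=2c_k$ by \eqref{A}.
\end{proof}

\section{The function is not equivalent to a growth function}

\begin{prop}\label{notequiv}
Suppose that, in addition to \eqref{A},
\begin{equation}\label{B}
(k\cdot k!\,c_k)^{4k+4}\leq 2^{c_k}\quad\text{for all }k\geq 1.
\end{equation}
Then $f$ is not equivalent to a growth function of a finitely generated algebra.
\end{prop}

\begin{proof}
Suppose $f$ is equivalent to a growth function $\gamma$. Both are non-decreasing, so there is a single $C\in\mathbb{N}$ with $f(x)\leq\gamma(Cx)$ and $\gamma(x)\leq f(Cx)$ for all $x$. Put
$$k=2C^2,\qquad c=c_k,\qquad n=k!\,c,\qquad a=Cn.$$
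By Lemma \ref{plateau},
$$2^c<f(n)\leq\gamma(a)\leq\gamma(2a)\leq f(kn)=2^c+(kn)^2.$$
Hence $1+\gamma(2a)-\gamma(a)\leq(kn)^2$ and $\gamma(a)\leq 2^c+(kn)^2\leq 2^c(kn)^2$. Now take $j=2k+2$. Applying Lemma \ref{plateau}, Lemma \ref{cover} and \eqref{B} in turn gives
$$2^{2c}<f(jn)\leq\gamma(ja)\leq 2^c(kn)^{2j}\leq 2^{2c},$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{rapid}
Let $g:\mathbb{N}\rightarrow\mathbb{N}$, and suppose that, in addition to \eqref{A},
\begin{equation}\label{C}
g(x)\leq 2^{x/(k+1)!}\quad\text{for all }k\geq 1\text{ and }x\geq c_k.
\end{equation}
Then $f\succeq g$.
\end{prop}

\begin{proof}
Given $x\geq c_1$, choose $k$ with $c_k\leq x<c_{k+1}$. Then $h(x)\geq h_{k+1}(x)=\lceil x/(k+1)!\rceil$, so $f(x)\geq g(x)$ by \eqref{C}. Let $M=\max\{g(1),\dots,g(c_1)\}$. Since $f$ is increasing and $f(Mx)\geq M$, we obtain $g(x)\leq f(Mx)$ for every $x\in\mathbb{N}$.
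\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c_1,c_2,\dots$ one at a time. For fixed $k$ and $c_{k-1}$, every sufficiently large $c_k$ satisfies \eqref{A}, \eqref{B} and \eqref{C}. For \eqref{B} this holds because the left-hand side is a polynomial in $c_k$, and for \eqref{C} because $g$ is subexponential. By Propositions \ref{submul}, \ref{notequiv} and \ref{rapid}, the resulting function $f$ has all the required properties.
\end{proof}

\end{document}
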